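\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{A priori estimates and Liouville theorems for sign-changing $Q$-curvature of every order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of
\[
Pu=Ku^{\frac{n+2\sigma}{n-2\sigma}},
\]
where $P$ is a GJMS or fractional conformal operator of order $2\sigma\in(0,n)$ on a closed manifold and $K$ may change sign. We prove that solutions can blow up only at critical points of $K$ where $K\ge0$. No energy bound, maximum principle or conformal flatness is required. Nonlocal operators need an $L^1$ bound, which is automatic on the sphere when $K$ changes sign. Consequently, the a priori estimate of Chen and Li (Ann. of Math. 1997) for sign-changing scalar curvature holds in every real order on the sphere, and in every integer order on every closed manifold. We deduce Liouville theorems in $\R^n$ for indefinite $K$, with no boundedness assumption on the solution. Finally, under the usual flatness condition on the sphere, we show that compactness can be lost only if the solutions degenerate to zero near a blow-up point, and that this does happen for the Paneitz operator on $\mathbb S^5$.
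\end{abstract}

\section{Introduction}

On a closed Riemannian manifold $(M,g)$ of dimension $n\ge3$, a function $K$ is the scalar curvature of a conformal metric precisely when
\[
-\tfrac{4(n-1)}{n-2}\Delta_gu+R_gu=Ku^{\frac{n+2}{n-2}}
\]
has a positive solution. The conformal Laplacian is the first of a family of conformally covariant operators of order $2\sigma$. These were constructed by Graham, Jenne, Mason and Sparling \cite{GJMS} for integer $\sigma$, and by Graham and Zworski \cite{GZ} for noninteger $\sigma$ on conformal infinities. Prescribing the associated $Q$-curvature leads to the equation
\begin{equation}\label{eq}
Pu=Ku^p,\qquad u\ge0,
\end{equation}
with the critical exponent $p=p_*$. Throughout the paper,
\[
n\ge2,\qquad 0<\sigma<\frac n2,\qquad a=\frac{n-2\sigma}2,\qquad p_*=\frac{n+2\sigma}{n-2\sigma},\qquad p\in[p_0,p_*],
\]
where $p_0\in(1,p_*)$ is fixed.

A priori estimates are the basis of the existence theory for \eqref{eq}. For positive $K$ on the round sphere $\Sn$, they are due to Schoen--Zhang \cite{SZ} and Li \cite{Li95}, among others, when $\sigma=1$, and to Jin--Li--Xiong \cite{JLX1,JLX2} for all $\sigma$. The standard blow-up analysis breaks down near the zero set of $K$. For $\sigma=1$, Chen and Li \cite{CL} overcame this with the method of moving planes; see also Lin \cite{Lin98}. That method needs conformal flatness, and where $K<0$ it needs a maximum principle, which is not available for $\sigma>1$. Xu and Yang \cite{XY} recently proved Liouville theorems for \eqref{eq} in $\R^n$, and named a priori estimates for sign-changing $Q$-curvature as a motivation. Our purpose is to prove these estimates.

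We call $P$ \emph{admissible} if it is a real, formally self-adjoint, classical pseudodifferential operator of order $2\sigma$ on $(M,g)$ with principal symbol $|\xi|_g^{2\sigma}$. All the operators above are admissible. A \emph{solution} of \eqref{eq} in an open set $\Omega\subset M$ is a nonnegative $u\in L^1(M)\cap C(\Omega)$ such that $\int uP\varphi=\int Ku^p\varphi$ for all $\varphi\in C_c^\infty(\Omega)$. Our main result is local.

\begin{theorem}\label{T1}
Let $P$ be admissible, let $K_i\to K$ in $C^1_{\rm loc}(\Omega)$, and let $p_i\in[p_0,p_*]$. Let $u_i$ solve $Pu_i=K_iu_i^{p_i}$ in $\Omega$. If $P$ is not a differential operator, assume also that $\|u_i\|_{L^1(M)}$ is bounded. If $x_i\to\bar x\in\Omega$ and $u_i(x_i)\to\infty$, then
\[
K(\bar x)\ge0\qquad\text{and}\qquad\nabla K(\bar x)=0 .
\]
\end{theorem}

For the Euclidean Laplacian, estimates of this kind were obtained by moving planes, in \cite{CL,Lin98} near $\{K=0\}$ and in \cite{CCL,Lin00} for positive $K$. The higher order blow-up analysis in \cite{JLX2,LX,MP} uses a positive $K$ together with a positivity property of the operator. Theorem \ref{T1} assumes neither, and it imposes no sign on the intermediate Laplacians of $u_i$. Some extra hypothesis is needed in the nonlocal case: for $\sigma<1$, Du--Jin--Xiong--Yang \cite{DJXY} constructed solutions that blow up where the prescribed functions are negative.

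In the global problem the $L^1$ bound can be proved. We call a critical point of $K$ \emph{positive} if $K>0$ there.

\begin{theorem}\label{T2}
Let $P$ be admissible. Suppose that either $P$ is a differential operator, or its Schwartz kernel has a strict constant sign off the diagonal. Let $K\in C^1(M)$ change sign and have $0$ as a regular value. Let $E\subset M$ be a compact set containing no positive critical point of $K$, for example $E=\{K\le\delta\}$ with $\delta>0$ small. Then there is $C$ such that every solution of \eqref{eq} on $M$ satisfies
\[
\sup_Eu+\int_Mu^p\le C .
\]
The constant is uniform for $p\in[p_0,p_*]$ and under $C^1$-small perturbations of $K$.
\end{theorem}

Theorem \ref{T2} covers the GJMS operators on every closed manifold. It also covers the conformal operator $P_\sigma$ of $\Sn$ for every real $\sigma$, since for noninteger $\sigma$ its kernel is a nonzero multiple of $|\xi-\zeta|^{-n-2\sigma}$. The case $M=\Sn$, $\sigma=1$ is the estimate of Chen and Li. To our knowledge, no such estimate was known for any $\sigma>1$, even on the sphere.

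Next we consider distributional solutions of
\begin{equation}\label{eqR}
(-\Delta)^\sigma u=K(x)u^p\quad\text{in }\R^n,\qquad u\ge0,\qquad u\in C(\R^n),\qquad\int_{\R^n}\frac{u\,dx}{1+|x|^{n+2\sigma}}<\infty .
\end{equation}
The results of \cite{XY} require $K$ to have one sign near infinity. We treat the opposite situation.

\begin{theorem}\label{T3}
Let $K\in C^1(\R^n)$ and $l>0$. Suppose that $R^{-l}K(R\,\cdot)\to K_\infty$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$ as $R\to\infty$, where $K_\infty$ changes sign and has no critical point in $\R^n\setminus\{0\}$. Then every solution of \eqref{eqR} satisfies $u\le C(1+|x|)^{-\frac{2\sigma+l}{p-1}}$ and
\begin{equation}\label{KW}
\int_{\R^n}\nabla K\,u^{p+1}=0,\qquad\int_{\R^n}\big(x\cdot\nabla K+(n-a(p+1))K\big)u^{p+1}=0 .
\end{equation}
If moreover $\partial_1K>0$, or $x\cdot\nabla K\ge cK$ for some $c>0$, then $u\equiv0$.
\end{theorem}

Thus there is no nontrivial solution when $K=x_1$, or when $K$ is a nondegenerate indefinite quadratic form. Liouville theorems for such indefinite weights were proved in \cite{BCN,Lin98,DL} for $\sigma=1$, and in \cite{CZ,BDGQ} for bounded solutions with $\sigma<1$. Very recently, Wei--Xu--Yang \cite{WXY} treated polyharmonic equations with the coefficient $x_1$, and we claim no novelty for that model. Theorem \ref{T3} allows every real order and general weights.

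It remains to examine the positive critical points. On $\Sn$ we use the flatness condition of \cite{Li95,JLX2}.

\medskip
\noindent\textbf{(F)} In stereographic coordinates centered at any positive critical point, $\nabla K=\nabla\Psi+o(|x|^{\beta-1})$. Here $\Psi\in C^1(\R^n)$ is homogeneous of degree $\beta\in(\max\{1,n-2\sigma\},n)$ and $\nabla\Psi\ne0$ away from $0$. Moreover, for every $\xi\in\R^n$,
\[
\Big(\int_{\R^n}\frac{\nabla\Psi(\xi+y)}{(1+|y|^2)^n}\,dy,\ \int_{\R^n}\frac{\Psi(\xi+y)}{(1+|y|^2)^n}\,dy\Big)\ne0 .
\]

If $n-2\sigma<2<n$, then (F) holds for every smooth Morse function with $\Delta K\neq0$ at its critical points.

\begin{theorem}\label{T4}
Let $K\in C^1(\Sn)$ change sign, have $0$ as a regular value, and satisfy {\rm(F)}. Let $K_i\to K$ in $C^1(\Sn)$, with $K_i=K$ in a fixed neighborhood of the positive critical points of $K$. Let $u_i$ solve $P_\sigma u_i=K_iu_i^{p_*}$ on $\Sn$, with $\max u_i\to\infty$. Then $\liminf\int u_i>0$, and along a subsequence there are points $y_i$ tending to a positive critical point such that $u_i(y_i)\to0$.

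In particular, the solutions of $P_\sigma u=Ku^{p_*}$ are uniformly bounded if $\sigma\le1$, and for every $\sigma$ if $\{K>0\}$ is a geodesic ball.
\end{theorem}

For positive $K$, and for $\sigma=1$, the flatness condition excludes blow-up altogether \cite{JLX2,CL}. For sign-changing curvature of higher order, the degeneration in Theorem \ref{T4} really occurs.

\begin{theorem}\label{T5}
Let $n=5$ and $\sigma=2$. There are smooth functions $K_i\to K$ in $C^\infty(\mathbb S^5)$ satisfying the hypotheses of Theorem \ref{T4}, and smooth positive solutions of $P_2u_i=K_iu_i^9$ with $\max u_i\to\infty$.
\end{theorem}

We do not treat critical points of $K$ on its zero set. We also do not know whether the blow-up in Theorem \ref{T5} can occur with $K_i\equiv K$.

The proof of Theorem \ref{T1} studies only the highest bubble, and so needs no control of the energy. We follow this bubble through its range of influence, in the spirit of \cite{Li95,Dr}, using a local integral equation as in \cite{JLX2}. The new difficulty is that the regular part of the solution may be negative, so that it could hide other bubbles, and no Harnack inequality is available. We exclude this by integrating the inequality $u\ge0$ against bubbles of all larger scales. The result is a bound on $u$ by a power of $1/|K|$. A Pohozaev identity transversal to $\{K=0\}$ then removes this loss. Identities of that type were used for subcritical second order problems in \cite{RTT}.

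Section \ref{S2} contains the integral representation and the Pohozaev identities, and Section \ref{S3} the analysis of the highest bubble. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorem \ref{T3} in Section \ref{S5}, and Theorems \ref{T4} and \ref{T5} in Section \ref{S6}. The appendix gives the estimates for the parametrix.

\section{Integral representation and Pohozaev identities}\label{S2}

Put $I\varphi(x)=\int_{\R^n}|x-y|^{-2a}\varphi(y)\,dy$, and let $c_{n,\sigma}>0$ be such that $c_{n,\sigma}I$ inverts $(-\Delta)^\sigma$. We shall use the elementary estimates
\begin{align}
I\big((1+|\cdot|)^{-\gamma}\big)&\le C(1+|\cdot|)^{-2a}&&(\gamma>n),\label{I1}\\
\|I\varphi\|_\infty&\le C\|\varphi\|_q^{2\sigma q/n}\|\varphi\|_\infty^{1-2\sigma q/n}&&(1\le q<\tfrac n{2\sigma}).\label{I2}
\end{align}
We also use the \emph{iteration lemma} \cite[Lemma 6.1]{Gi}. If $S\ge0$ is bounded on $[t_0,t_1]$ and $S(t)\le\frac12S(t')+A(t'-t)^{-N}$ for all $t<t'$, then $S(t)\le C_NA(t'-t)^{-N}$ for all $t<t'$. Fix
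\[
\kappa=\min\{\sigma,\tfrac12\},\qquad\max\big\{\tfrac12,\tfrac{2a}{2a+1}\big\}<\theta<1,\qquad\theta\ne2a .
\]
Note that $\kappa<2\sigma$, $\kappa<\theta$ and $2a+2\kappa>1$. The following lemma is proved in the appendix.

\begin{lemma}\label{par}
An admissible $P$ has a parametrix $G$ with real symmetric kernel and the following property. There are $r_0,C>0$ such that, in normal coordinates at any point and for $|x|,|y|\le r_0$,
\begin{gather*}
G(x,y)=c_{n,\sigma}|x-y|^{-2a}\Gamma(x,y),\qquad\tfrac12\le\Gamma\le2,\\
|\Gamma-1|+|x-y||\nabla\Gamma|+|(\nabla_x+\nabla_y)\Gamma|\le C(|x|+|y|)^\theta .
\end{gather*}
\end{lemma}

Let $u$ solve \eqref{eq} in $\Omega$ with $K\in C^1$, and write $f=Ku^p$. Elliptic regularity gives $u\in H^{2\sigma+1}_{\rm loc}(\Omega)$, and $u\in C^s_{\rm loc}(\Omega)$ for every $s<1+2\sigma$.

Suppose that $\chi\in C_c^\infty(\Omega)$ equals $1$ on the $\ell$-neighborhood of a set $E$ and satisfies $|\nabla^j\chi|\le C_j\ell^{-j}$, where $\ell\le1$. Then
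\begin{equation}\label{loc}
u=G(\chi f)+h,\qquad\|h\|_{C^j(E)}\le C_j\ell^{-N_j}\|u\|_{L^1(M)},
\end{equation}
with $N_j$ depending only on $j,n,\sigma$. Indeed, $h=G(1-\chi)Pu+({\rm Id}-GP)u$. The second operator is smoothing. The first has kernel $P_y[(1-\chi(y))G(x,y)]$, which is smooth for $x\in E$, with derivatives bounded by powers of $1/\ell$. If $P$ is a differential operator, we may first replace $u$ by $0$ outside any neighborhood of $\supp\chi$.

\begin{lemma}\label{rep}
Suppose that $P$ is a differential operator or that $\|u\|_{L^1(M)}\le C$. Let $5r\le r_0$, and let $r\le|K|\le C$ on $B_{5r}(x_0)\Subset\Omega$. Then $\int_{B_{4r}(x_0)}u^p\le Cr^{-N}$ and
\[
u=\int_{B_{2r}(x_0)}G(\cdot,y)f(y)\,dv_g+h\quad\text{in }B_r(x_0),\qquad\|h\|_{C^1(B_r(x_0))}\le Cr^{-N},
\]
where $N=N(n,\sigma,p_0)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a cutoff function supported in $B_{5r}$ and equal to $1$ on $B_{4r}$. Put $\varphi=\zeta^j$, where $j$ is an integer with $j-2\sigma\ge j/p_0$. Since $K$ has one sign on the ball, $r\int\varphi u^p\le\int u|P\varphi|$.

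If $\|u\|_{L^1(M)}\le C$, the right side is at most $Cr^{-N}$. If $P$ is a differential operator, then $|P\varphi|\le Cr^{-2\sigma}\varphi^{1/p}$, and we apply H\"older's inequality. This proves the first claim. Now use \eqref{loc} with $\chi$ equal to $1$ on $B_{2r}$ and supported in $B_{3r}$, and move the integral over $B_{3r}\setminus B_{2r}$ into $h$.
\end{proof}

\begin{lemma}\label{L1}
Suppose that the kernel of $P$ has the strict sign $-s\in\{\pm1\}$ off the diagonal, and that $sK\ge c_1>0$ on a ball $B\Subset\Omega$. Then $\|u\|_{L^1(M)}\le C(P,B,c_1,p_0)$.
\end{lemma}

\begin{proof}
Take a smooth $\varphi$ which is positive in $B$ and zero elsewhere. The sign of the kernel gives $sP\varphi\le-2c<0$ outside $\overline B$. By continuity, $sP\varphi\le-c$ near $M\setminus B$. Hence $sP\varphi\le C\varphi-c$ on $M$, and
\[
c_1\int\varphi u^p+c\int u\le C\int\varphi u .
\]
Young's inequality completes the proof.
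\end{proof}

For a vector field $Y$ we write $\mathcal D_Y=Y(x)\cdot\nabla_x+Y(y)\cdot\nabla_y$.

\begin{lemma}\label{Poh}
Let $O$ be a ball or $\R^n$. Let $G$ be a symmetric kernel on $O\times O$ with
\[
|G|+|x-y||\nabla G|+|(\nabla_x+\nabla_y)G|\le C|x-y|^{-2a}.
\]
Let $Y\in C_c^\infty(O;\R^n)$ and $f=kv^p\in L^{2n/(n+2\sigma)}(O)$, with $v\ge0$. Suppose that, near $\supp Y$, the functions $k,v,H$ are $C^1$ and $v=\int_OG(\cdot,y)f(y)\,dy+H$. Then
\begin{equation}\label{PI}
\frac12\iint_{O\times O}\mathcal D_YG\,f(x)f(y)+\int fY\cdot\nabla H+\frac1{p+1}\int\dv(kY)\,v^{p+1}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $Y$, and let $f_t\,dx$ be the push-forward of $f\,dx$ by $\Phi_t$. Differentiate
\[
\iint G(\Phi_tx,\Phi_ty)f(x)f(y)=\iint G(x,y)f_t(x)f_t(y)
\]
at $t=0$. Since $|\mathcal D_YG|\le C|x-y|^{-2a}$, dominated convergence and the Hardy--Littlewood--Sobolev inequality show that the left side has derivative $\iint\mathcal D_YG\,f(x)f(y)$. The quotient $(f_t-f)/t$ is supported in $\supp Y$ and converges uniformly to $-\dv(fY)$. So the right side has derivative $2\int fY\cdot\nabla(v-H)$. Finally, $(p+1)\int fY\cdot\nabla v=-\int\dv(kY)v^{p+1}$.
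\end{proof}

\begin{corollary}\label{KWc}
Let $K,u\in C^1(\R^n)$, $u\geq 0$ and $u=c_{n,\sigma}I(Ku^p)$. If $Ku^p\in L^{2n/(n+2\sigma)}$ and $(|K|+(1+|x|)|\nabla K|)u^{p+1}\in L^1$, then \eqref{KW} holds.
\end{corollary}

\begin{proof}
Let $\eta$ be a cutoff function equal to $1$ near $0$. Use \eqref{PI} with $Y=\eta(x/R)e$, $e\in\R^n$, and with $Y=\eta(x/R)x$, and let $R\to\infty$. Then $\mathcal D_YG$ tends to $0$ and to $-2aG$, respectively, and dominated convergence applies.
\end{proof}

\section{Analysis of the highest bubble}\label{S3}

In this section all quantities depend on an index $i\to\infty$, which we omit. The constants $c,C$ do not depend on it. We consider nonnegative functions $v\in C^1(B_{2D})$, with $D\to\infty$, such that
\begin{equation}\label{IE}
v(x)=\int_{B_{2D}}G(x,y)f(y)\,dy+h(x)\quad\text{in }B_D,\qquad f=kv^p,\qquad p\in[p_0,p_*].
\end{equation}
We extend $f$ by $0$ outside $B_{2D}$ and make the following assumptions.

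\begin{itemize}
\item[(H1)] $v(0)=1$, $v\le C$ in $B_{2D}$, and $v\le1+o(1)$ on every bounded set.
\item[(H2)] $k\in C^1$, $k(0)=1$, $0<k\le C$ and $|\nabla k(y)|\le C\lambda(1+|y|)^b$, where $\lambda\to0$ and $b\in[0,n-1)$ is fixed.
\item[(H3)] $G=|x-y|^{-2a}\Gamma$ is symmetric and $\frac12\le\Gamma\le2$. For some $\eps\in[0,1/D]$, with $s=|x|+|y|$,
\[
|\Gamma-1|+|x-y||\nabla\Gamma|\le C(\eps s)^\theta,\qquad|(\nabla_x+\nabla_y)\Gamma|\le C\eps(\eps s)^\theta .
\]
\item[(H4)] $|h|+D|\nabla h|\le\Lambda$ in $B_D$, where $\Lambda\to0$.
\end{itemize}
No sign is assumed for $h$.

We recall the classification in \cite{CLO,CLO2,Li04}. For $1<p\le p_*$, the equation $V=I(V^p)$ has a nontrivial nonnegative continuous solution only if $p=p_*$. In that case every such solution is obtained, by translation and scaling, from
\[
U(y)=(1+c_0|y|^2)^{-a},\qquad c_0=c_0(n,\sigma)>0 .
\]

\begin{lemma}\label{conv}
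We have $p\to p_*$, and $v\to U$ locally uniformly.
\end{lemma}

\begin{proof}
Evaluating \eqref{IE} at $0$ gives $\int|y|^{-2a}f\le C$. For fixed $t$, write $v=\int_{B_t}Gf+H_t$. On bounded sets the first term equals $I(f\one_{B_t})+o(1)$, and the functions $I(f\one_{B_t})$ are equicontinuous. On $B_{t/2}$ we have $H_t\ge-\Lambda$ and $|\nabla H_t|\le C/t+o(1)$.

Hence, along a subsequence, $p\to\bar p$ and $v\to V$ locally uniformly. Letting $t\to\infty$, we obtain $V=I(V^{\bar p})+c$ with a constant $c\ge0$. Since $V\ge c$ and the integral converges, $c=0$. Finally $V(0)=1=\max V$, so $\bar p=p_*$ and $V=U$.
\end{proof}

Fix $\gamma\in(n,n+2\sigma)$ with $\gamma+2a>n+b+1$. This is possible because $b+1<n$. By Lemma \ref{conv} we may assume that $2ap\ge\gamma$.

For a radius $R\le D$, decompose $v=W+H$ in $B_D$, where
\[
W=\int_{B_R}G(\cdot,y)f(y)\,dy,\qquad H=\int_{|y|>R}G(\cdot,y)f(y)\,dy+h .
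\]
Put $J=\sup_{B_{R/2}}|\nabla H|$. Let $\eta$ be a cutoff function supported in $B_{R/2}$ and equal to $1$ on $B_{R/4}$, with $|\nabla\eta|\le C/R$.

\begin{lemma}\label{bal}
Suppose that $R\to\infty$, $R\le D$ and $v\le2U$ in $B_R$. Then
\begin{align}
H(0)&\le C(\lambda+\eps^\theta)+o(1)\,(RJ+R^{-2a}),\label{dil}\\
\Big|\int\eta\,\nabla k\,v^{p+1}\Big|&\le C(\eps^{1+\theta}+J)+o(R^{-2a-1}).\label{tra}
\end{align}
\end{lemma}

\begin{proof}
In $B_R$ we have $f\le C(1+|y|)^{-\gamma}$. So \eqref{I1} gives $I(f\one_{B_R})\le CU$. The choice of $\gamma$ then yields
\begin{equation}\label{tails}
\int_{B_R\setminus B_{R/4}}fU=o(R^{-2a}),\qquad\int_{B_R}(1+|y|)^{b+1}fU\le C,\qquad\int_{B_R}|y|f=o(R).
\end{equation}
The first two estimates also hold with $v^{p+1}$ in place of $fU$.

Apply \eqref{PI} with $O=B_R$ and $Y=\eta x$. We have
\[
\mathcal D_YG=(Y(x)-Y(y))\cdot\nabla_xG+Y(y)\cdot(\nabla_x+\nabla_y)G .
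\]
By (H3), this is $O(|x-y|^{-2a})$ everywhere, and it equals $-2aG+O((\eps s)^\theta|x-y|^{-2a})$ when $x,y\in B_{R/4}$. So the first term in \eqref{PI} is
\[
-a\int\eta fW+O(\eps^\theta)+o(R^{-2a}).
\]
Since $n/(p+1)\ge a$, the third term is at least
\[
a\int\eta f(W+H)-C\lambda-o(R^{-2a}).
\]
Therefore
\[
\int\eta f\,(aH+x\cdot\nabla H)\le C(\lambda+\eps^\theta)+o(R^{-2a}).
\]
Now $aH+x\cdot\nabla H\ge aH(0)-C|x|J$ on $\supp\eta$, and $\int\eta f\to\int U^{p_*}>0$. Together with \eqref{tails}, this gives \eqref{dil}.

For \eqref{tra}, take $Y=\eta e$ with $|e|=1$. Then $|\mathcal D_YG|\le C\eps(\eps s)^\theta|x-y|^{-2a}$ when $x,y\in B_{R/4}$, and $|\mathcal D_YG|\le CR^{-1}|x-y|^{-2a}$ otherwise. The estimate follows from \eqref{PI} and \eqref{tails}.
\end{proof}

The next proposition is the main step of the paper. It shows that the highest bubble dominates the solution on a large ball.

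\begin{proposition}\label{neck}
Suppose that
\begin{equation}\label{cond}
R_*\to\infty,\qquad R_*/D\to0,\qquad\big(\lambda+\eps^\theta+\Lambda(R_*/D)^\kappa\big)R_*^{2a}\to0 .
\end{equation}
Then $v\le2U$ in $\overline B_{R_*}$ for large $i$. Moreover, with $\eta$ the cutoff function for $R=R_*$,
\begin{equation}\label{force}
\int\eta\,\nabla k\,v^{p+1}=O(\eps^{1+\theta})+o(R_*^{-2a-1}).
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ be the largest number in $(0,R_*]$ such that $v\le2U$ in $\overline B_R$. By Lemma \ref{conv}, $R\to\infty$. Hence \eqref{cond} also holds for $R$. Put $A=\max\{H(0),0\}$. By \eqref{dil},
\begin{equation}\label{A}
A\le o(1)\,(RJ+R^{-2a}).
\end{equation}

\noindent{\it Step 1. The mass outside $B_R$.} Set
\[
F(\rho)=\int_{R<|y|<2\rho}|y|^{-2a}f(y)\,dy .
\]
We claim that
\begin{equation}\label{F}
F(\rho)\le C\big(\rho^{-2a}+A+\Lambda(\rho/D)^\kappa\big)\qquad\text{for }R\le\rho\le D .
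\end{equation}
Let $\nu(x)=c\rho^{2\sigma}(\rho^2+|x|^2)^{-(n+2\sigma)/2}$ be normalized to have integral $1$. Since $I(U^{p_*})=U$, and by \eqref{I1} with $\kappa<2\sigma$,
\begin{equation}\label{nu}
I\nu(y)=(\rho^2+|y|^2)^{-a},\qquad\int|x|^\kappa\nu\le C\rho^\kappa,\qquad I(|\cdot|^\kappa\nu)(y)\le C\rho^\kappa|y|^{-2a}.
\end{equation}
We integrate the inequality $v\ge0$ against $\nu$ over $B_D$. By \eqref{nu} and (H4),
\[
\int_{B_D}\nu W\le C\rho^{-2a},\qquad\int_{B_D}\nu h\le h(0)+C\Lambda(\rho/D)^\kappa .
\]
For $|x|\le D$ we have
\[
|\Gamma(x,y)-\Gamma(0,y)|\le C(\eps|x|)^\theta\le C(|x|/D)^\kappa .
\]
This follows from the bound on $\Gamma-1$ if $|y|\le2|x|$, and from the bound on $\nabla\Gamma$ otherwise. Hence
\begin{align*}
\int_{B_D}\nu(x)G(x,y)\,dx&\le\Gamma(0,y)(\rho^2+|y|^2)^{-a}+C(\rho/D)^\kappa|y|^{-2a}\\
&\le G(0,y)-c|y|^{-2a}\one_{\{|y|<2\rho\}}+C(\rho/D)^\kappa|y|^{-2a}.
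\end{align*}
We multiply this by $f(y)$, integrate over $|y|>R$, and add the two previous estimates. The result is
\[
0\le\int_{B_D}\nu v\le C\rho^{-2a}+H(0)-cF(\rho)+C(\rho/D)^\kappa\big(F(D)+\Lambda\big).
\]
Since $F(D)\le2(H(0)-h(0))\le2(A+\Lambda)$, this proves \eqref{F}.

\medskip
\noindent{\it Step 2. The regular part is negligible.} The function $F$ is constant for $\rho\ge D$. So \eqref{F} and \eqref{cond} give, uniformly in $j\ge0$,
\begin{equation}\label{Fj}
F(2^jR)\le C\big(2^{-2aj}R^{-2a}+A\big)+o(1)\,2^{j\kappa}R^{-2a}.
\end{equation}
Put
\[
\Sigma=R\int_{|y|>R}|y|^{-2a-1}f+\frac{\Lambda R}D\ \le\ \sum_{j\ge0}2^{-j}F(2^jR)+o(R^{-2a}).
\]
By (H3) and (H4), $RJ\le C\Sigma$. Since $\kappa<1$, \eqref{Fj} gives $\Sigma\le C(R^{-2a}+A)$. Inserting this into \eqref{A}, we find $A=o(R^{-2a})$.

Now \eqref{Fj} shows that $\limsup R^{2a}F(2^jR)\le C2^{-2aj}$ for every $j$. The left side is nondecreasing in $j$, so it vanishes for every $j$. By dominated convergence in the series,
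\begin{equation}\label{small}
\Sigma=o(R^{-2a}),\qquad J=o(R^{-2a-1}),\qquad\int_{R<|y|<4R}f=o(1).
\end{equation}

\noindent{\it Step 3. $R=R_*$.} Fix $\gamma'\in(n,\gamma)$. Lemma \ref{conv} and the decay of $f$ in $B_R$ give $f\one_{B_R}\le U^{p_*}+o(1)(1+|y|)^{-\gamma'}$. Also $\Gamma\le1+o(1)$ on $B_{2R}\times B_{2R}$. By \eqref{I1}, $W\le(1+o(1))U$ in $B_{2R}$.

Write $H=H_1+H_2$, where
\[
H_1=\int_{R<|y|<4R}G(\cdot,y)f(y)\,dy\ge0 .
\]
Then $H_2(0)\le A$, and $R|\nabla H_2|\le C\Sigma$ in $B_{2R}$. Hence $H_2\le o(R^{-2a})$ in $B_{2R}$.

It remains to estimate $H_1$. Let $S(t)=\max_{R\le|x|\le t}v$. Let $R\le t<t'\le2R$ and $|x|\le t$. We split $H_1(x)$ at $|y|=t'$, and apply \eqref{I2} with $q=1$ to the inner part. By \eqref{small},
\begin{equation}\label{H1}
H_1(x)\le o(1)\big(S(t')^{2ap/n}+(t'-t)^{-2a}\big)\le o(1)\big(S(t')+(t'-t)^{-2a}\big).
\end{equation}
The last step uses $2ap>n$ and $v\le C$. Thus $S(t)\le\frac12S(t')+C(t'-t)^{-2a}$, and the iteration lemma gives $S(3R/2)\le CR^{-2a}$. Taking $t=R$ and $t'=3R/2$ in \eqref{H1}, we obtain $H_1\le o(R^{-2a})$ in $\overline B_R$.

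Altogether, $v\le(1+o(1))U$ in $\overline B_R$. By the definition of $R$, this forces $R=R_*$ for large $i$. Finally, \eqref{force} follows from \eqref{tra} and \eqref{small}.
\end{proof}

\section{A priori estimates for sign-changing $Q$-curvature}\label{S4}

We first prove an estimate which degenerates polynomially at the zero set.

\begin{proposition}\label{poly}
Under the assumptions of Theorem \ref{T1}, let $B\Subset\Omega$ be a geodesic ball of radius at most $\min\{r_0,1\}$, such that $\nabla K\ne0$ on $\overline B\cap\{K\ge0\}$. Put
\[
\omega_i(x)=\min\{\operatorname{dist}(x,\partial B),\,|K_i(x)|\}.
\]
There is $L=L(n,\sigma,p_0)$ such that $\omega_i^Lu_i\le C$ in $B$ for all large $i$.
\end{proposition}

\begin{proof}
Let $N$ be as in Lemma \ref{rep}. We shall choose $L>N$ large. Suppose that $\max_{\overline B}\omega_i^Lu_i\to\infty$ along a subsequence. Let $z_i$ be a maximum point, and write
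\[
\omega=\omega_i(z_i),\qquad t=u_i(z_i),\qquad p=p_i .
\]
Then $t\to\infty$ and $\omega\ge t^{-1/L}$. The functions $\omega_i$ and $K_i$ are uniformly Lipschitz. So, with $r=c\,\omega$ for a small fixed $c$, we have $\omega_i\ge\omega/2$ and $\frac12\le K_i/K_i(z_i)\le2$ on $B_{5r}(z_i)$. In particular, Lemma \ref{rep} applies there.

If $K_i(z_i)<0$, that lemma gives $t\le h(z_i)\le C\omega^{-N}$, which is impossible. Hence $K_i(z_i)\ge\omega$, and so $|\nabla K_i(z_i)|\ge c$.

Define $\mu$ by $c_{n,\sigma}K_i(z_i)\mu^{2\sigma}t^{p-1}=1$. If $L\ge4/(p_0-1)$, then $\mu\le t^{-(p_0-1)/(4\sigma)}$ for large $i$. Since $2\sigma/(p-1)\ge a$, we get
\[
\mu\to0,\qquad t^{-1}\le C\mu^a,\qquad\omega\ge\mu^\delta,\qquad\text{where }\delta=\frac{4\sigma}{L(p_0-1)} .
\]
In normal coordinates at $z_i$, put
\[
v(y)=\frac{u_i(\mu y)}t,\qquad k(y)=\frac{K_i(\mu y)\sqrt{\det g(\mu y)}}{K_i(z_i)},\qquad D=\frac r\mu .
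\]
Suppose that $\delta$ is small. By Lemmas \ref{par} and \ref{rep}, \eqref{IE} and (H2)--(H4) hold with $b=0$ and
\[
\eps=\mu,\qquad c\mu\le\lambda:=\frac\mu{K_i(z_i)}\le\mu^{1-\delta},\qquad\Lambda=C\mu^{a-N\delta},\qquad D\ge c\mu^{\delta-1}.
\]
Condition (H1) holds because $v(y)\le(\omega/\omega_i(\mu y))^L$.

Take $R_*=\mu^{-1/(2a+1)}$. The four quantities $R_*/D$, $\lambda R_*^{2a}$, $\eps^\theta R_*^{2a}$ and $\Lambda(R_*/D)^\kappa R_*^{2a}$ are bounded by powers of $\mu$. The respective exponents are
\[
\frac{2a}{2a+1}-\delta,\qquad\frac1{2a+1}-\delta,\qquad\theta-\frac{2a}{2a+1},\qquad\frac{a(2a+2\kappa-1)}{2a+1}-(N+\kappa)\delta .
\]
We fix $L$ so large that all of them are positive. Then Proposition \ref{neck} applies.

Since $\mu R_*\to0$, we have $\nabla k=\lambda(\nabla K_i(z_i)+o(1))$ uniformly in $B_{R_*}$. So the left side of \eqref{force} has size at least $c\lambda\ge c\mu$. Its right side is $o(\mu)$, a contradiction.
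\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $K(\bar x)<0$ or $\nabla K(\bar x)\ne0$. We must bound $u_i$ near $\bar x$. If $K(\bar x)\ne0$, this follows from Proposition \ref{poly}. So assume that $K(\bar x)=0$ and $\nabla K(\bar x)\ne0$.

All balls below are centered at $\bar x$. Choose a small $\rho>0$ and a smooth vector field $X$ such that, for large $i$,
\begin{equation}\label{X}
XK_i\ge1\qquad\text{and}\qquad u_i\le C|K_i|^{-L}\qquad\text{in }B_\rho .
\end{equation}
The second inequality comes from Proposition \ref{poly}. From now on we omit the index $i$.

\medskip
\noindent{\it Step 1. The energy is bounded.} Let $\Phi(s)=\int_{B_s}u^{p+1}$ and $q=(p+1)/p$. Fix $\rho/2\le s<t\le\rho$ and put $\ell=t-s$. Choose cutoff functions $\chi_0,\chi_1,\chi_2\in C_c^\infty(B_t)$ with $|\nabla^j\chi_\nu|\le C_j\ell^{-j}$, such that $\chi_0=1$ on $B_s$ and $\chi_{\nu+1}=1$ on the $\ell/10$-neighborhood of $\supp\chi_\nu$. If $P$ is a differential operator, replace $u$ by $0$ outside $B_t$. In both cases,
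\[
m:=\|u\|_{L^1(M)}\le C\big(1+\Phi(t)^{1/(p+1)}\big).
\]
Below, $N$ denotes various exponents independent of $i$, $s$ and $t$.

Let $Y=\chi_0X$. Then $(p+1)\int Yu\,Pu=-\int\dv(KY)u^{p+1}$. By \eqref{X} and H\"older's inequality,
\begin{equation}\label{e1}
\Phi(s)\le C\ell^{-1}\|f\|_{L^q(B_t)}\Phi(t)^{1/(p+1)}+C\Big|\int Yu\,Pu\Big| .
\end{equation}
Put $w=\chi_1u$. The function $P(u-w)$ is smooth near $\supp Y$, with $C^1$ norm at most $C\ell^{-N}m$ there. Integrating by parts, and using the self-adjointness of $P$, we get
\[
\int Yu\,Pu=\frac12\int w\,\mathcal Aw+O(\ell^{-N}m^2),\qquad\mathcal A=PY+Y^*P=[P,Y]-(\dv Y)P .
\]
The operator $\mathcal A$ has order $2\sigma$. Each of its symbol seminorms is bounded by a power of $1/\ell$.

By \eqref{loc}, $w=\chi_1G(\chi_2f)+\chi_1h$. The operator $\mathcal A\chi_1G$ has order zero, so it is bounded on $L^q$ \cite[Chapter VI]{St}. Its norm is at most $C\ell^{-N}$, uniformly in $q$, because $q$ stays in a compact subset of $(1,\infty)$. Therefore
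\[
\|\mathcal Aw\|_{L^q(M)}\le C\ell^{-N}\big(\|f\|_{L^q(B_t)}+m\big).
\]
Combining these estimates with \eqref{e1}, we obtain
\[
\Phi(s)\le C_1\ell^{-N}\Big(\|f\|_{L^q(B_t)}\Phi(t)^{1/(p+1)}+\Phi(t)^{2/(p+1)}+1\Big),\qquad C_1\geq1 .
\]
For $0<\tau\le1$, we split $B_t$ into $\{|K|\le\tau\}$ and $\{|K|>\tau\}$. By \eqref{X},
\[
\|f\|_{L^q(B_t)}\le\tau\,\Phi(t)^{p/(p+1)}+C\tau^{-Lp_*}.
\]
Choose $\tau=\ell^N/(4C_1)$. Since $2/(p+1)\le2/(p_0+1)<1$, Young's inequality gives $\Phi(s)\le\frac12\Phi(t)+C\ell^{-N'}$ for some $N'$. The iteration lemma yields $\Phi(\rho/2)\le C$.

\medskip
\noindent{\it Step 2. The pointwise bound.} By Step 1, $u^p$ is bounded in $L^{q_*}(B_{\rho/2})$, where $q_*=1+1/p_*$. Note that $1-2\sigma q_*/n=1/p_*$.

Fix $r<\rho/8$. Apply \eqref{loc} on $B_{2r}$, with $\chi$ supported in $B_{4r}$; the remainder $h$ is bounded by a constant $C_r$. Let $S(t)=\max_{\overline B_t}u$ and $r\le t<t'\le2r$. We use \eqref{I2} with $q=q_*$ for the integral over $B_{t'}$, and the $L^1$ bound of $f$ for the rest. This gives
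\[
S(t)\le C\Big(\sup_{B_{4r}}|K|\Big)S(t')^{p/p_*}+C(t'-t)^{-2a}+C_r ,
\]
where $C$ does not depend on $r$. Since $\lim_iK_i(\bar x)=0$, we can fix $r$ so that the first term is at most $\frac12(S(t')+1)$ for all large $i$. The iteration lemma then bounds $S(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Consider any sequence of solutions with $K_i\to K$ in $C^1(M)$ and $p_i\in[p_0,p_*]$. Since $K$ takes both signs, Lemma \ref{L1} bounds $\|u_i\|_{L^1(M)}$ in the nonlocal case. By Theorem \ref{T1}, the $u_i$ are bounded on $E\cup\{K\le\delta\}$ for small $\delta>0$. Lemma \ref{rep} bounds $\int_{\{K\ge\delta\}}u_i^{p_i}$. The theorem follows by contradiction.
\end{proof}

\section{Liouville theorem for indefinite $Q$-curvature}\label{S5}

We first transfer our results to $\R^n$. Choose a smooth $\phi>0$ with $\phi=1$ on $B_4$ and $\phi=(2/(1+|x|^2))^a$ near infinity. The metric $g=\phi^{2/a}|dx|^2$ extends smoothly to $\Sn$ and is conformal to the round metric. The operator $Pw=\phi^{-p_*}(-\Delta)^\sigma(\phi w)$ is a conformal transform of $P_\sigma$. Hence it is admissible, and it satisfies the hypothesis of Theorem \ref{T2}.

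If $u$ solves \eqref{eqR}, then $w=u/\phi$ belongs to $L^1(\Sn,g)$. It equals $u$ in $B_4$ and solves $Pw=Kw^p$ there.

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\alpha=(2\sigma+l)/(p-1)$, so that $\alpha>a$. The function $u_R=R^\alpha u(R\,\cdot)$ solves \eqref{eqR} with coefficient $R^{-l}K(R\,\cdot)$. The limit $K_\infty$ is homogeneous, so it takes both signs in $\Omega=\{\frac12<|x|<2\}$. For noninteger $\sigma$, Lemma \ref{L1} bounds $u_R/\phi$ in $L^1(\Sn,g)$ for large $R$. Theorem \ref{T1} now gives $u_R\le C$ on $\{|x|=1\}$, which is the stated decay.

Let $f=Ku^p$. For large $|x|$,
\[
|f|\le C|x|^{-\alpha-2\sigma},\qquad(|K|+|x||\nabla K|)u^{p+1}\le C|x|^{-2\alpha-2\sigma}.
\]
The function $u-c_{n,\sigma}If$ tends to $0$ at infinity and is annihilated by $(-\Delta)^\sigma$. Its Fourier transform is therefore supported at the origin, so the function vanishes. Since $\alpha>a$, Corollary \ref{KWc} applies and gives \eqref{KW}.

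If $\partial_1K>0$, the first identity gives $u\equiv0$. If $x\cdot\nabla K\ge cK$, the second identity and $n\ge a(p+1)$ give
\[
c_{n,\sigma}\int f\,If=\int Ku^{p+1}\le0 .
\]
The Riesz kernel is positive definite on $L^{2n/(n+2\sigma)}$. Hence $f\equiv0$, and so $u\equiv0$.
\end{proof}

\section{Compactness and noncompactness on the sphere}\label{S6}

In this section $p=p_*$. Recall that $P_\sigma1$ is a positive constant, and that $P_\sigma^{-1}$ has kernel $c_{n,\sigma}|\xi-\zeta|^{-2a}$.

\begin{proof}[Proof of Theorem \ref{T4}]
We write $u=u_i$ and $m=\int u_i$, and pass to subsequences freely. The positive critical points are finite in number. So, by Theorem \ref{T2}, we may assume the following. There is a nonempty set $Z$ of positive critical points such that $\sup u\to\infty$ in every neighborhood of each $z\in Z$, and $u$ is locally bounded in $\Sn\setminus Z$. Also $m\le C$.

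In particular $(K_i)_-u^p\le Cu$. Integrating the equation, we get
\begin{equation}\label{mass}
cm\le\int(K_i)_+u^p\le\int|K_i|u^p\le Cm .
\end{equation}
Away from $Z$, the function $u$ solves a linear equation with the bounded potential $K_iu^{p-1}$. By \eqref{loc} and local regularity,
\begin{equation}\label{out}
u\le Cm\quad\text{on each compact subset of }\Sn\setminus Z,\qquad(K_i)_-u^p\le Cm^p\quad\text{on }\Sn .
\end{equation}

Fix $z\in Z$ and use stereographic coordinates centered at $z$. The function $\hat u=(2/(1+|x|^2))^au$ satisfies $\hat u=c_{n,\sigma}I(K_i\hat u^p)$. Fix a small $r$, and let $x_i$ be a maximum point of $\hat u$ on $\overline B_{4r}$. Then $x_i\to0$. Define $\mu$ by $c_{n,\sigma}K(x_i)\mu^{2\sigma}\hat u(x_i)^{p-1}=1$, and put
\[
v(y)=\frac{\hat u(x_i+\mu y)}{\hat u(x_i)},\qquad k(y)=\frac{K(x_i+\mu y)}{K(x_i)},\qquad D=\frac r\mu,\qquad\xi=\frac{x_i}\mu .
\]
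By (F) and \eqref{mass}, the hypotheses of Section \ref{S3} hold with
\[
\Gamma\equiv1,\qquad\eps=0,\qquad b=\beta-1,\qquad\lambda=\mu^\beta(1+|\xi|)^{\beta-1},\qquad\Lambda=C\mu^am .
\]
By Lemma \ref{conv}, the integral of $K_iu^p$ over any fixed neighborhood of $z$ is at least $c\mu^a$. So $m\ge c\mu^a$.

Suppose that $R\to\infty$, $R\le D$ and $v\le2U$ in $B_R$. Since $\nabla\Psi\ne0$ on the unit sphere, dominated convergence gives
\begin{equation}\label{far}
\Big|\int\eta\,\nabla k\,v^{p+1}\Big|\ge c\lambda\qquad\text{if }|\xi|\to\infty .
\end{equation}
The same holds with $\one_{B_R}$ in place of $\eta$.

\medskip
\noindent{\it Step 1. If $\bar R\to\infty$, $\bar R/D\to0$ and $\Lambda(\bar R/D)^\kappa\bar R^{2a}\to0$, then $v\le2U$ in $\overline B_{\bar R}$ for large $i$.}

By Proposition \ref{neck}, it suffices to show that $\lambda\bar R^{2a}\to0$. Suppose that $\lambda\bar R^{2a}\ge c$ along a subsequence. Since $\beta>2a$, we have $\mu^\beta\bar R^{2a}\to0$, and therefore $|\xi|\to\infty$. The radius $R_*=\lambda^{-1/(2a+1)}$ is smaller than $\bar R$ for large $i$, so it satisfies \eqref{cond}. Then \eqref{force} contradicts \eqref{far}.

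\medskip
\noindent{\it Step 2. If $t:=m/\mu^a\to\infty$, then $u=o(m)$ at some points tending to $z$.}

Take $\bar R=Dt^{-1/(2a+\kappa/2)}$. Since $t\le C\mu^{-a}$, we have $\bar R\to\infty$. Also
\[
\Lambda(\bar R/D)^\kappa\bar R^{2a}\le Ct(\bar R/D)^{2a+\kappa}\to0 .
\]
By Step 1, on the sphere $|x-x_i|=\mu\bar R$ we have
\[
\hat u\le C\mu^at^{2a/(2a+\kappa/2)}=o(m).
\]

If $m$ is bounded below, Step 2 gives the points $y_i$. So the first assertion of the theorem follows once we exclude $m\to0$.

\medskip
\noindent{\it Step 3. $m$ does not tend to $0$.}

Suppose that it does. The Green representation, \eqref{mass} and \eqref{out} give $u\ge cm-Cm^p\ge cm/2$ on $\Sn$. By Step 2, $m\le C\mu^a$, and this holds at every point of $Z$ with its own $\mu$.

Thus $\Lambda\le C\mu^{2a}$, and Step 1 applies to every $\bar R\to\infty$ with $\bar R=o(D)$. It follows that there is a fixed $c_1\in(0,1)$ such that $v\le2U$ in $B_R$ for $R=c_1D$ and large $i$.

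For this $R$, we have $\int_{B_{2D}}kv^p\le C\mu^{-a}m\le C$, and hence $J\le C\mu^{2a+1}$. By \eqref{tra} and \eqref{far}, $\lambda\le C(\mu^\beta+\mu^{2a+1})=o(\mu^{2a})$. Then \eqref{dil} gives $H(0)\le o(\mu^{2a})$, that is,
\[
\int_{|y-x_i|>c_1r}|x_i-y|^{-2a}K_i\hat u^p\,dy\le o(m).
\]
By \eqref{out}, the negative part of $K_i$ contributes only $O(m^p)$ to this integral. A second point of $Z$ would contribute at least $cm$. Hence $Z=\{z\}$.

We now apply Corollary \ref{KWc} to $\hat u$. By \eqref{out}, the region $|x-x_i|>c_1r$ contributes $O(m^{p+1})=O(\mu^n)$ to both identities. Since $\beta<n$, we obtain
\[
\int_{B_R}\nabla k\,v^{p+1}=o(\mu^\beta),\qquad\int_{B_R}(\xi+y)\cdot\nabla k\,v^{p+1}=o(\mu^\beta).
\]
By \eqref{far}, $\xi$ is bounded, so we may assume that $\xi\to\xi_0$. We divide by $\mu^\beta$, pass to the limit, and use Euler's identity. This gives
\[
\int\nabla\Psi(\xi_0+y)U^{p+1}\,dy=0,\qquad\int\Psi(\xi_0+y)U^{p+1}\,dy=0 .
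\]
Since $U^{p+1}=(1+c_0|y|^2)^{-n}$, after a dilation this contradicts (F).

\medskip
\noindent{\it Step 4. The two special cases.}

Let $K_i=K$. By the first assertion, it suffices to prove that $u\ge cm$ near the positive critical points. Theorem \ref{T2} gives $P_\sigma u\ge-Cu$.

If $\sigma=1$, we use that the Green function of $-\Delta+C$ is bounded below by a positive constant. If $\sigma<1$, the singular integral formula for $P_\sigma$ at a minimum point of $u$ gives
\[
-C\min u\le C\min u-c\int(u-\min u).
\]
In both cases $\min u\ge cm$.

Finally, suppose that $\{K>0\}$ is a geodesic ball, and choose stereographic coordinates in which it is $B_1$. As in \cite[Section 5]{XY}, we compare $\hat u$ with its Kelvin transform. For $0<|x|<1$,
\begin{align*}
\hat u(x)&\ge\hat u(x)-|x|^{-2a}\hat u(x/|x|^2)\\
&=c_{n,\sigma}\int\Big[|x-y|^{-2a}-\big(|x-y|^2+(1-|x|^2)(1-|y|^2)\big)^{-a}\Big]K\hat u^p\,dy .
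\end{align*}
The bracket has the sign of $1-|y|^2$, so the integrand is nonnegative. Hence $u\ge c_\delta\int_{\{K\ge\delta\}}Ku^p$ near the positive critical points. By \eqref{mass} and Theorem \ref{T2}, we have $cm\le\int_{\{K\ge\delta\}}Ku^p+C\delta m$ for small $\delta$. We fix $\delta$ small enough to absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Here $a=\frac12$, $p=9$ and $c_{5,2}\Delta^2U=U^9$. We attach a bubble to a local solution at a point where that solution vanishes. Solving the radial initial value problem, we find a smooth solution $u_0=|x|^2+O(|x|^4)$ of
\begin{equation}\label{loc5}
c_{5,2}\Delta^2u=(1+|x|^2)u^9
\end{equation}
near $0$. For small $r$, we have $\frac12|x|^2\le u_0\le2|x|^2$ in $B_r$.

\medskip
\noindent{\it Step 1. The linear problem.} Let $\mathcal X$ be the space of bounded continuous radial functions on $\R^5$ that vanish at $0$, with the supremum norm. Put
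\[
I_0\varphi=I\varphi-I\varphi(0),\qquad T\varphi=I_0(9U^8\varphi).
\]
Since $U^8\le C(1+|y|)^{-8}$, the operator $T$ is compact on $\mathcal X$. We claim that ${\rm Id}-T$ is injective, and hence invertible.

Suppose that $\varphi=T\varphi$. Then $\varphi=I(9U^8\varphi)+c$ for some constant $c$. The function $V=\frac12U+y\cdot\nabla U$ satisfies $V=I(9U^8V)$. Multiplying the equation for $\varphi$ by $9U^8V$ and integrating, we get
\[
0=c\int9U^8V=-\frac c2\int U^9 .
\]
So $c=0$, and $|\varphi|\le CU$ by \eqref{I1}. After stereographic projection, $\varphi/U$ and $V/U$ are eigenfunctions of $P_2$ with the same eigenvalue. The eigenvalues of $P_2$ increase strictly with the degree of the spherical harmonics. As $\varphi$ is radial, it must be a multiple of $V$. Since $V(0)\ne0$, we conclude that $\varphi=0$.

\medskip
\noindent{\it Step 2. Local solutions that blow up.} Put $D=r/\mu$, $k=1+\mu^2|y|^2$ and $v_0(y)=\mu^{1/2}u_0(\mu y)$. Thus $v_0$ is comparable to $\mu^{5/2}|y|^2$ in $B_D$. Define
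\[
\mathcal N(\varphi)=\one_{B_D}\big[k(U+v_0+\varphi)^9-U^9-kv_0^9\big]-9U^8\varphi .
\]
We have the pointwise bounds
\begin{align*}
|\mathcal N(0)|&\le C\one_{B_D}\big(\mu^2|y|^2U^9+U^8v_0+Uv_0^8\big),\\
|\partial_\varphi\mathcal N|&\le C\one_{B_D}\big(\mu^2|y|^2U^8+U^7(v_0+|\varphi|)+v_0^8+\varphi^8\big)+9U^8\one_{B_D^c}.
\end{align*}
The function $I((1+|y|)^{-5})$ is bounded, and $I\one_{B_D}\le CD^4$. In $B_D$ we have $Uv_0^8\le C\mu^5$ and $v_0^8\le Cr^{16}\mu^4$.

It follows that $\|I_0\mathcal N(0)\|_\infty\le C\mu$. It also follows that, for each fixed $A$, the map $I_0\mathcal N$ has Lipschitz constant at most $Cr^{20}+o(1)$ on $\{\|\varphi\|_\infty\le A\mu\}$, as $\mu\to0$. We fix $r$ small and then $A$ large. For small $\mu$, the map $({\rm Id}-T)^{-1}I_0\mathcal N$ is a contraction of this ball. Let $\varphi$ be its fixed point.

The function $v=U+v_0+\varphi$ solves $c_{5,2}\Delta^2v=kv^9$ in $B_D$. It is positive there, because $U+v_0\ge c\mu^{5/6}$ while $|\varphi|\le A\mu$. So $u_\mu(x)=\mu^{-1/2}v(x/\mu)$ is a smooth positive solution of \eqref{loc5} in $B_r$, with $u_\mu(0)=\mu^{-1/2}$. As $\mu\to0$, we have $u_\mu\to u_0$ locally uniformly in $B_r\setminus\{0\}$, and hence smoothly there.

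\medskip
\noindent{\it Step 3. Extension to the sphere.} Transfer $u_0$ and $u_\mu$ to $\mathbb S^5$ by stereographic projection. Extend $u_0$ from $B_{3r/4}$ to a smooth function on $\mathbb S^5$ that is positive except at the point $0$, and such that $P_2u_0<0$ somewhere. Then $K=P_2u_0/u_0^9$ is smooth and changes sign. It equals $(1+|x|^2)/c_{5,2}$ in $B_{3r/4}$.

Where $u_0>0$, the $2$-jet of $K$ is a submersive function of the $6$-jet of $u_0$. Consider the $2$-jets with $\nabla K=0$ and $K\cdot\Delta K\cdot\det\nabla^2K=0$. They form a finite union of submanifolds of codimension at least $6$. By Thom's transversality theorem, after a small perturbation of $u_0$ outside $B_{2r/3}$, the function $K$ has no such jet. Then $0$ is a regular value of $K$, and (F) holds with $\beta=2$.

Let $\chi\in C_c^\infty(B_{r/2})$ be a cutoff function equal to $1$ on $B_{r/4}$. Set
\[
\tilde u_\mu=\chi u_\mu+(1-\chi)u_0>0,\qquad K_\mu=P_2\tilde u_\mu/\tilde u_\mu^9 .
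\]
Then $K_\mu=K$ outside the annulus $\{r/4\le|x|\le r/2\}$, which contains no critical point of $K$. Moreover, $K_\mu\to K$ in $C^\infty(\mathbb S^5)$ and $\max\tilde u_\mu\to\infty$ as $\mu\to0$.
\end{proof}

\appendix
\section{The kernel of the parametrix}

\begin{proof}[Proof of Lemma \ref{par}]
Take a parametrix $G_0$ of $P$. Averaging it with its adjoint and its complex conjugate, we may assume that its kernel is real and symmetric. Let $d=d_g(x,y)$. Let $G_1$ be an operator whose kernel is symmetric, is smooth off the diagonal, and equals $c_{n,\sigma}d^{-2a}$ near the diagonal.

Both operators are classical of order $-2\sigma$, with principal symbol $|\xi|_g^{-2\sigma}$. So $E=G_0-G_1$ has order $-2\sigma-1$, and in particular order $-2\sigma-\theta$. In a chart, write its kernel as $e(x,z)$ with $z=x-y$. The standard kernel estimates \cite[Section VI.4]{St} give
\[
|\partial_x^\beta\partial_z^\alpha e(x,z)|\le C|z|^{\theta-2a-|\alpha|}\qquad\text{whenever }|\alpha|+2a>\theta .
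\]
If $\theta<2a$, it follows that
\begin{equation}\label{E}
|E|+d\,|\nabla E|+|(\nabla_x+\nabla_y)E|\le Cd^{\theta-2a},
\end{equation}
and we take $G=G_0$.

If $\theta>2a$, we integrate the estimate with $|\alpha|=1$. This shows that $e(x,0)$ is defined and smooth, and that $\partial_x^\beta(e(x,z)-e(x,0))=O(|z|^{\theta-2a})$. We then subtract the smooth symmetric kernel $\frac12(E(x,x)+E(y,y))$ from $G_0$ and from $E$. The result is again a parametrix, and \eqref{E} holds.

It remains to treat $G_1$. In normal coordinates, put $w=(x+y)/2$. The function $d^2$ is smooth in $(w,z)$ and even in $z$. Hence $d^2=g_w(z,z)+\mathcal R(w,z)$, where $|\mathcal R|+|\nabla_w\mathcal R|+|z||\nabla_z\mathcal R|\le C|z|^4$. Also $g_w={\rm Id}+O(|w|^2)$ and $\nabla_wg_w=O(|w|)$. Since $\nabla_x+\nabla_y=\nabla_w$, the function $(|z|/d)^{2a}$ satisfies the estimate claimed for $\Gamma$, even with exponent $1$.

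Adding $c_{n,\sigma}^{-1}|z|^{2a}E$ and using \eqref{E}, we obtain the estimate for $\Gamma$. The constants are uniform in the center because $M$ is compact. For small $r_0$, we have $\frac12\le\Gamma\le2$.
\end{proof}

\end{document}
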